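\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral zeta values of metric graphs: a short proof]{A short proof of the forest formula for spectral zeta values of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Jorgenson, Karlsson and Smajlovi\'c recently evaluated the spectral zeta function of a compact metric graph at every
integer, expressing the values at the positive integers through the spanning forests of the underlying graph. We give
a short proof of their theorem in full. The idea is to add up the squared $L^2$-norms of an orthonormal basis of the
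Sobolev space $H^1$. Whatever the basis, the sum is the trace of the resolvent. For a basis adapted to the edges and
vertices, it is the logarithmic derivative of the forest sum. The proof needs no discrete approximation, no analysis of
zeros, no factorization theorem, no Green's function and no heat asymptotics.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Metric graphs, which are finite collections of intervals joined at their ends, serve as models for molecules and
networks of wires and as test cases in spectral geometry \cite{BK13,Ku24}. Their eigenvalues solve transcendental
equations and can seldom be written down. Nevertheless, Jorgenson, Karlsson and Smajlovi\'c \cite{JKS26} showed that
the sums of their inverse powers all have closed forms. The purpose of this note is to prove that result directly.

Let $\Gamma$ be a compact connected metric graph whose underlying graph $G_0$ has $V_0$ vertices and $E_0\geq1$ edges.
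Loops and multiple edges are allowed. Write $\ell_e$ for the length of the edge $e$, and put $L=\sum_e\ell_e$ and
$\chi=V_0-E_0$. If $0=\mu_0<\mu_1\leq\mu_2\leq\cdots$ are the eigenvalues of the Laplacian $\Delta_\Gamma$ with standard
vertex conditions, the \emph{spectral zeta function} is
$$
\zeta_\Gamma(s)=\sum_{j\geq1}\mu_j^{-s}.
$$
Attach to each edge the two functions
$$
S_e(x)=\frac{\sinh(\sqrt{x}\,\ell_e)}{\sqrt{x}},\qquad t_e(x)=\sqrt{x}\,\tanh\frac{\sqrt{x}\,\ell_e}{2}.
$$
The \emph{metric forest function} of \cite{JKS26} is
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_F\ \prod_{e\notin F}S_e(x)\ \prod_{C\in F}\Big(\sum_{h\text{ at }C}t_{e(h)}(x)\Big).
\end{equation}
Here $F$ is a spanning forest of $G_0$, $C$ is a component of $F$, and $h$ is a half-edge of $G_0$ attached to a vertex
of $C$ and belonging to the edge $e(h)$. Since $S_e$ and $t_e$ are even in $\sqrt x$, the function $\Phi$ is meromorphic
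on $\mathbb C$. It is positive for $x>0$, and it is holomorphic and zero at $x=0$.

\begin{mainthm}[{\cite[Theorem 1]{JKS26}}]\label{mthm:special}
The function $\Phi$ is entire. In its expansion $\Phi(x)=\sum_{m\geq1}P_mx^m$, the coefficient $P_m$ is the finite sum
\eqref{eq:Pm} over spanning forests with at most $m$ components, and $P_1>0$. With $e_m=P_{m+1}/P_1$, the following
statements hold for all integers $n\geq1$.
\begin{enumerate}
\item $\zeta_\Gamma$ continues meromorphically to $\mathbb C$. It is holomorphic except at $s=1/2$, where it has a
simple pole of residue $L/2\pi$.
\item $\zeta_\Gamma(0)=\chi/2-1$ and $\zeta_\Gamma(-n)=0$.
\item $\displaystyle\zeta_\Gamma(n)=\frac{(-1)^{n-1}}{(n-1)!}\,\frac{d^{\,n-1}}{dx^{n-1}}
\Big(\frac{\Phi'(x)}{\Phi(x)}-\frac1x\Big)\Big|_{x=0}$.
\item $\displaystyle\zeta_\Gamma(n)=\sum_{i=1}^{n-1}(-1)^{i-1}e_i\,\zeta_\Gamma(n-i)+(-1)^{n-1}n\,e_n$.
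\item Summing over the integers $m_1,\dots,m_n\geq0$ with $m_1+2m_2+\cdots+nm_n=n$,
$$
\zeta_\Gamma(n)=\sum(-1)^{n+m_1+\cdots+m_n}\,\frac{n\,(m_1+\cdots+m_n-1)!}{m_1!\cdots m_n!}\prod_{i=1}^ne_i^{m_i}.
$$
\end{enumerate}
\end{mainthm}

\begin{maincorollary}[{\cite[Corollary 1]{JKS26}}]\label{cor:arithmetic}
For each $n\in\mathbb Z$, the value $\zeta_\Gamma(n)$ belongs to the field generated over $\mathbb Q$ by the edge
lengths. It is therefore algebraic if the lengths are, and it lies in $\mathbb Q\,a^{2n}$ if the lengths lie in
$\mathbb Q\,a$.
\end{maincorollary}

\subsection{Further results}

We deduce all of Theorem~\ref{mthm:special} from a product formula, which is \cite[Theorem 2(3)]{JKS26} and which we
prove from scratch.

\begin{mainthm}\label{mthm:product}
The series $\sum_{j\geq1}1/\mu_j$ converges, and
$$
\Phi(x)=P_1\,x\prod_{j\geq1}\Big(1+\frac{x}{\mu_j}\Big)\qquad(x\in\mathbb C).
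$$
\end{mainthm}

Friedlander's formula \cite{Fr06} for the regularized determinant also drops out; see Remark~\ref{rem:det}. The limit
theorems of \cite{JKS26} for subdivided graphs are not needed here, and we do not reprove them.

\subsection{Our approach}

Fix $x>0$ and give $H^1(\Gamma)$ the inner product $\int(f'g'+xfg)$. By Parseval's identity, the squared $L^2$-norms of
any orthonormal basis add up to $\sum_{j\geq0}(\mu_j+x)^{-1}$. We choose a basis consisting of sine functions on the
single edges and of $V_0$ solutions of $g''=xg$. The sines contribute the logarithmic derivative of $\prod_eS_e$. By
Dirichlet's principle, the other functions contribute that of a $V_0\times V_0$ determinant. By Kirchhoff's theorem, the
product of these two factors is $\Phi$. One integration then gives Theorem~\ref{mthm:product}.

The values at the positive integers are read from the product at $x=0$. The continuation and the remaining values are
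read from it as $x\to+\infty$, where a single term of \eqref{eq:Phi} dominates.

\subsection{Comparison with known results}

In \cite{JKS26}, the function $\Phi$ is shown to be entire by realizing it as a scaling limit of characteristic
polynomials of subdivided graphs. Its zeros are then matched with the eigenvalues. This takes a computation of orders of
vanishing, and a subdivision argument at the Dirichlet eigenvalues of the edges. A growth bound in the complex plane and
Hadamard's theorem give the product. Parts (1) and (2) of Theorem~\ref{mthm:special} come from the small-time expansion
of the heat trace, found by Laplace inversion from asymptotics in sectors. None of these steps occurs below. Because we
work at $x>0$, away from the spectrum, multiple eigenvalues and eigenfunctions that vanish at all vertices need no
special treatment. We do keep from \cite{JKS26} the factorization \eqref{eq:factor}, which we reprove, and the classical
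passage from the product to parts (3)--(5).

The closest earlier work is that of Pascaud and Montambaux \cite{PM99}. They found that the trace of the resolvent is
the logarithmic derivative of the right side of \eqref{eq:factor}. Their derivation constructs the Green's function and
integrates it along the diagonal, edge by edge; see also \cite[Appendix A]{ACDMT00} and \cite{Te10}. The
zeta-regularized version of their formula is due to Friedlander \cite{Fr06}. What we contribute is the proof of this
identity in Section~\ref{sec:product}, in which the resolvent is never constructed, and the resulting short route to
Theorem~\ref{mthm:special}.

The tools are classical. Lemma~\ref{lem:parseval} expresses the independence of a Hilbert--Schmidt norm from the basis.
The splitting in Lemma~\ref{lem:dirichlet} underlies the path integral of \cite[Section 4]{ACDMT00} and the
decomposition of Gaussian fields into edge bridges and vertex values \cite{BSW26}. An integral equivalent to
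\eqref{eq:mellin} is used by Harrison and Kirsten \cite{HK11}, who obtain it from a secular equation by deforming a
contour. We obtain it by integrating the product term by term, as is standard for canonical products; compare
\cite{Vo87}.

\subsection{Outline of the paper}

Sections~\ref{sec:comb} and~\ref{sec:metric} write $\Phi$ in terms of a determinant. Theorem~\ref{mthm:product} is
proved in Section~\ref{sec:product}, and Theorem~\ref{mthm:special} and its corollary in Section~\ref{sec:values}.
Section~\ref{sec:circle} treats the circle.

\section{Combinatorial graphs}\label{sec:comb}

Orient the edges of $G_0$ arbitrarily, and let $e^-$ and $e^+$ be the endpoints of $e$. Each edge has two half-edges.
The vertex of a half-edge $h$ is $v(h)$, and the degree $d_v$ counts the half-edges at $v$. A spanning forest is a
subgraph that contains every vertex and no cycle. Loops count as cycles, and isolated vertices count as components.

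We use Kirchhoff's matrix-tree theorem in the following form; see \cite[Chapter II]{Bo98}. Take a finite connected graph
with edge weights $w_e>0$ and a marked vertex $*$. On the functions $\varphi$ on the vertices with $\varphi(*)=0$, the
symmetric matrix of the quadratic form $\sum_ew_e(\varphi(e^+)-\varphi(e^-))^2$ has determinant
$\sum_T\prod_{e\in T}w_e$, where $T$ runs over the spanning trees. Adding a vertex turns this into the well-known
matrix-forest theorem.

\begin{lem}\label{lem:forest}
Give the edges of $G_0$ weights $w_e>0$ and its half-edges weights $p_h>0$. Let $M$ be the symmetric $V_0\times V_0$
matrix with
$$
\varphi^TM\varphi=\sum_ew_e\big(\varphi(e^+)-\varphi(e^-)\big)^2+\sum_hp_h\,\varphi(v(h))^2 .
$$
Then $\det M=\sum_F\prod_{e\in F}w_e\prod_{C\in F}\big(\sum_{h\text{ \rm at }C}p_h\big)$.
\end{lem}

\begin{proof}
Add a vertex $*$ and, for each half-edge $h$, an edge of weight $p_h$ from $v(h)$ to $*$. Then $M$ is Kirchhoff's matrix
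for the enlarged graph. A spanning tree of that graph is the same thing as a spanning forest of $G_0$ together with
exactly one new edge at each component.
\end{proof}

\section{Metric graphs}\label{sec:metric}

\subsection{The Laplacian}

Identify each edge $e$ with $[0,\ell_e]$. Functions on $\Gamma$ are real-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$
denote the inner product and norm of $L^2(\Gamma)$. Let $H$ be the space of continuous functions on $\Gamma$ that are of
class $H^1$ on each edge. For every $x>0$ it is a Hilbert space under
$$
\langle f,g\rangle_x=(f',g')+x\,(f,g).
$$
The operator $\Delta_\Gamma f=-f''$ acts on those $f\in H$ that are of class $H^2$ on each edge and whose outgoing
derivatives sum to zero at each vertex. It is self-adjoint and non-negative with compact resolvent
\cite[Chapters 1 and 3]{BK13}. So $L^2(\Gamma)$ has an orthonormal basis of eigenfunctions $\psi_j\in H$, with
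eigenvalues $\mu_j$. Integrate by parts on each edge. The boundary terms cancel by the vertex conditions, and we get
\begin{equation}\label{eq:weak}
\langle f,\psi_j\rangle_x=(\mu_j+x)\,(f,\psi_j)\qquad(f\in H).
\end{equation}
In particular $\|\psi_j'\|^2=\mu_j$, so the kernel of $\Delta_\Gamma$ consists of the constants.

\subsection{The Dirichlet-to-Neumann matrix}

For $x>0$, let $M(x)$ be the matrix of Lemma~\ref{lem:forest} with $w_e=1/S_e(x)$ and $p_h=t_{e(h)}(x)$. Its entries are
smooth in $x$. That lemma and the definition \eqref{eq:Phi} give
\begin{equation}\label{eq:factor}
\Phi(x)=\Big(\prod_eS_e(x)\Big)\det M(x)\qquad(x>0).
\end{equation}
The next lemma, Dirichlet's principle, identifies $M(x)$ as the Dirichlet-to-Neumann matrix. Let $H_0\subset H$ consist
of the functions that vanish at all vertices, and let $K_x\subset H$ consist of those that satisfy $g''=xg$ on each edge.

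\begin{lem}\label{lem:dirichlet}
Let $x>0$. Then $\dim K_x=V_0$, and $H=H_0\oplus K_x$ is an orthogonal sum for $\langle\cdot,\cdot\rangle_x$. If
$f\in H$ has the vector of vertex values $\varphi$, then
$$
\varphi^TM(x)\varphi\leq\langle f,f\rangle_x,
$$
with equality when $f\in K_x$.
\end{lem}

\begin{proof}
Put $k=\sqrt x$. On an edge $e$ of length $\ell$, the only solution of $g''=xg$ with end values $a$ and $b$ is
$$
g(\tau)=\frac{a\sinh k(\ell-\tau)+b\sinh k\tau}{\sinh k\ell}.
$$
So each vector of vertex values is taken by exactly one $g\in K_x$. Hence $\dim K_x=V_0$ and $H=H_0\oplus K_x$. For
$g\in K_x$ and $f\in H$, integration by parts gives $\int_e(g'f'+xgf)=[g'f]_0^\ell$. This is zero when $f\in H_0$, which
proves orthogonality. When $f=g$ it equals
$$
k\,\frac{(a^2+b^2)\cosh k\ell-2ab}{\sinh k\ell}=\frac{(a-b)^2}{S_e(x)}+(a^2+b^2)\,t_e(x).
$$
Summing over the edges proves the case of equality. The inequality follows by Pythagoras' theorem.
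\end{proof}

\section{The forest function and the spectrum}\label{sec:product}

\begin{lem}\label{lem:parseval}
Let $x>0$, and let $(u_i)$ be any orthonormal basis of $H$ for $\langle\cdot,\cdot\rangle_x$. Then, as an identity in
$[0,\infty]$,
$$
\sum_i\|u_i\|^2=\sum_{j\geq0}\frac1{\mu_j+x}.
$$
\end{lem}

\begin{proof}
Apply Parseval's identity first in $L^2(\Gamma)$ and then in $H$. By \eqref{eq:weak},
\[
\sum_i\|u_i\|^2=\sum_{i,j}(u_i,\psi_j)^2=\sum_{i,j}\frac{\langle u_i,\psi_j\rangle_x^2}{(\mu_j+x)^2}
=\sum_j\frac{\langle\psi_j,\psi_j\rangle_x}{(\mu_j+x)^2}=\sum_j\frac1{\mu_j+x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:product}]
Fix $x>0$. We apply Lemma~\ref{lem:parseval} to the union of a basis of $H_0$ and a basis of $K_x$.

\emph{The edges.} For an edge $e$ and $n\geq1$, let $\sigma_{e,n}\in H_0$ equal
$\sqrt{2/\ell_e}\,\sin(\pi n\tau/\ell_e)$ on $e$ and zero elsewhere, and put $\nu_{e,n}=(\pi n/\ell_e)^2$. These
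functions form an orthonormal basis of $L^2(\Gamma)$. Integration by parts gives
$\langle f,\sigma_{e,n}\rangle_x=(\nu_{e,n}+x)(f,\sigma_{e,n})$ for $f\in H_0$. So the functions
$(\nu_{e,n}+x)^{-1/2}\sigma_{e,n}$ are orthonormal for $\langle\cdot,\cdot\rangle_x$, and no nonzero $f\in H_0$ is
orthogonal to all of them. They are thus a basis of $H_0$. By Euler's product
$S_e(x)=\ell_e\prod_{n\geq1}(1+x/\nu_{e,n})$, their squared $L^2$-norms add up to
\begin{equation}\label{eq:edges}
\sum_e\sum_{n\geq1}\frac1{\nu_{e,n}+x}=\frac{d}{dx}\log\prod_eS_e(x).
\end{equation}

\emph{The vertices.} Let $g_1,\dots,g_{V_0}$ be an orthonormal basis of $K_x$ for $\langle\cdot,\cdot\rangle_x$. Let
$\varphi_i$ be the vector of vertex values of $g_i$, and let $A$ be the square matrix with columns $\varphi_i$.
Polarizing the equality in Lemma~\ref{lem:dirichlet} gives $A^TM(x)A=I$, that is, $M(x)^{-1}=AA^T$. Now keep $g_i$ fixed
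and apply the same lemma with an arbitrary $y>0$ in place of $x$:
$$
\varphi_i^TM(y)\varphi_i\leq\langle g_i,g_i\rangle_y=1+(y-x)\,\|g_i\|^2 .
$$
Equality holds at $y=x$, so the two sides have the same derivative there. This says that
$\varphi_i^TM'(x)\varphi_i=\|g_i\|^2$. By Jacobi's formula for the derivative of a determinant,
\begin{equation}\label{eq:vertices}
\sum_i\|g_i\|^2=\tr\big(A^TM'(x)A\big)=\tr\big(M(x)^{-1}M'(x)\big)=\frac{d}{dx}\log\det M(x).
\end{equation}

\emph{Conclusion.} Add \eqref{eq:edges} and \eqref{eq:vertices}. By Lemma~\ref{lem:parseval} and \eqref{eq:factor},
$$
\sum_{j\geq0}\frac1{\mu_j+x}=\frac{\Phi'(x)}{\Phi(x)}\qquad(x>0).
$$
The right side is finite, so $\sum_{j\geq1}1/\mu_j<\infty$. Therefore $x\prod_{j\geq1}(1+x/\mu_j)$ is entire, and on
$(0,\infty)$ it has the same logarithmic derivative as $\Phi$. So $\Phi$ is a positive constant multiple of it on
$(0,\infty)$. Since $\Phi$ is meromorphic, the identity theorem extends this to $\mathbb C$. In particular $\Phi$ is
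entire, and the constant is $\Phi'(0)=P_1>0$.
\end{proof}

\section{The special values}\label{sec:values}

Throughout this section we write
$$
W(x)=\frac{\Phi(x)}{P_1x}=1+\sum_{m\geq1}e_mx^m=\prod_{j\geq1}\Big(1+\frac{x}{\mu_j}\Big).
$$

\subsection{The coefficients}

Near $x=0$, with $B_{2q}$ the Bernoulli numbers,
$$
S_e(x)=\sum_{n\geq0}\frac{\ell_e^{2n+1}}{(2n+1)!}\,x^n,\qquad
t_e(x)=\sum_{q\geq1}b_q\,\ell_e^{2q-1}x^q,\qquad b_q=\frac{2(4^q-1)B_{2q}}{(2q)!}.
$$
Substitution in \eqref{eq:Phi} gives
\begin{equation}\label{eq:Pm}
P_m=\sum_F\ \sum_{(n_e),(q_C)}\ \prod_{e\notin F}\frac{\ell_e^{2n_e+1}}{(2n_e+1)!}\
\prod_{C\in F}\Big(b_{q_C}\sum_{h\text{ at }C}\ell_{e(h)}^{2q_C-1}\Big),
\end{equation}
where the integers $n_e\geq0$ and $q_C\geq1$ satisfy $\sum_{e\notin F}n_e+\sum_{C\in F}q_C=m$. This condition forces $F$
to have at most $m$ components. For instance, $P_1=L\sum_T\prod_{e\notin T}\ell_e$, a sum over spanning trees.

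\subsection{The positive integers}

\begin{proof}[Proof of Theorem~\ref{mthm:special}, parts (3)--(5)]
For $|x|<\mu_1$, expand the logarithm of each factor of $W$. The double series converges absolutely, so
\begin{equation}\label{eq:log}
\log W(x)=\sum_{n\geq1}\frac{(-1)^{n-1}\zeta_\Gamma(n)}{n}\,x^n .
\end{equation}
Its derivative is $\Phi'(x)/\Phi(x)-1/x=\sum_{n\geq1}(-1)^{n-1}\zeta_\Gamma(n)x^{n-1}$, which is (3). The coefficient of
$x^{n-1}$ in $W'=W\cdot(\log W)'$ gives $ne_n=\sum_{i=0}^{n-1}(-1)^{n-i-1}e_i\,\zeta_\Gamma(n-i)$ with $e_0=1$, which is
(4). Finally, for small $x$,
$$
\log W(x)=\sum_{r\geq1}\frac{(-1)^{r-1}}{r}\Big(\sum_{i\geq1}e_ix^i\Big)^r .
$$
Here $\prod_i(e_ix^i)^{m_i}$ has the coefficient $(-1)^{r-1}(r-1)!/\prod_im_i!$, where $r=\sum_im_i$. Comparison with
\eqref{eq:log} gives (5).
\end{proof}

\subsection{The continuation and the remaining integers}

\begin{lem}\label{lem:large}
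Let $\delta=\min_e\ell_e$ and $\beta=\log\big(\prod_vd_v/(2^{E_0}P_1)\big)$. For real $x\geq1$,
$$
\log W(x)=L\sqrt x+\Big(\frac\chi2-1\Big)\log x+\beta+\rho(x),\qquad\rho(x)=O\big(\exp(-\delta\sqrt x)\big).
$$
\end{lem}

\begin{proof}
Let $k=\sqrt x\to\infty$. Up to factors $1+O(\exp(-\delta k))$, we may replace $S_e$ by $\exp(k\ell_e)/2k$ and $t_e$ by
$k$. The forest without edges then contributes $2^{-E_0}\big(\prod_vd_v\big)k^\chi\exp(kL)$ to \eqref{eq:Phi}. A forest
with $r\geq1$ edges has $V_0-r$ components and omits $E_0-r$ edges, of total length at most $L-\delta$. It contributes
$O\big(k^\chi\exp(kL-\delta k)\big)$. Divide by $P_1x$ and take logarithms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:special}, parts (1) and (2)]
For $\mu>0$ and $0<\re s<1$, integration by parts and Euler's beta integral give
$$
\int_0^\infty x^{-s-1}\log\Big(1+\frac x\mu\Big)\,dx=\frac1s\int_0^\infty\frac{x^{-s}\,dx}{x+\mu}
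=\frac{\pi}{s\sin\pi s}\,\mu^{-s}.
$$
Summing over $\mu=\mu_j$ with $j\geq1$, we claim that
\begin{equation}\label{eq:mellin}
\zeta_\Gamma(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty x^{-s-1}\log W(x)\,dx\qquad(1/2<\re s<1).
\end{equation}
For real $s$ the summation is allowed because all terms are positive. The integral is finite, since $\log W(x)$ is
$O(x)$ at $0$ and $O(\sqrt x)$ at infinity. So the series for $\zeta_\Gamma$ converges absolutely and is holomorphic for
$\re s>1/2$, and Fubini's theorem gives \eqref{eq:mellin} for complex $s$.

Now insert Lemma~\ref{lem:large} in the part of the integral over $[1,\infty)$. This yields
\begin{equation}\label{eq:cont}
\zeta_\Gamma(s)=\frac{s\sin\pi s}{\pi}\Big(\frac{L}{s-1/2}+\frac{\chi/2-1}{s^2}+\frac\beta s+J(s)\Big),
\end{equation}
where $J(s)=\int_0^1x^{-s-1}\log W(x)\,dx+\int_1^\infty x^{-s-1}\rho(x)\,dx$ is holomorphic for $\re s<1$. Thus
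\eqref{eq:cont} continues $\zeta_\Gamma$ to that half-plane, and hence to $\mathbb C$. The entire factor
$s\sin(\pi s)/\pi$ equals $1/2\pi$ at $s=1/2$, is $s^2+O(s^4)$ at $s=0$, and vanishes at the negative integers. Parts
(1) and (2) follow, and the proof of Theorem~\ref{mthm:special} is complete.
\end{proof}

\begin{remark}\label{rem:det}
Formula \eqref{eq:cont} also shows that $\zeta_\Gamma'(0)=\beta$. This is Friedlander's formula \cite{Fr06},
$$
\exp\big(-\zeta_\Gamma'(0)\big)=\frac{2^{E_0}L}{\prod_vd_v}\sum_T\prod_{e\notin T}\ell_e .
$$
\end{remark}

\subsection{Arithmetic consequences}

\begin{proof}[Proof of Corollary~\ref{cor:arithmetic}]
A forest with $r$ components omits $r-\chi$ edges. So \eqref{eq:Pm} is a homogeneous polynomial of degree $2m-\chi$ in
the lengths, with rational coefficients. For $n\geq1$, part (5) of Theorem~\ref{mthm:special} then expresses
$\zeta_\Gamma(n)$ as a homogeneous rational function of degree $2n$ over $\mathbb Q$. For $n\leq0$ the assertions follow
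from part (2).
\end{proof}

\section{An example: the circle}\label{sec:circle}

Let $\Gamma$ be one loop of length $\ell$, and write $S(x;\ell)=\sinh(\sqrt x\,\ell)/\sqrt x$. The sum \eqref{eq:Phi} has
one term, and
$$
\Phi(x)=4x\,S(x;\ell/2)^2=\ell^2x\Big(1+\frac{\ell^2x}{12}+\frac{\ell^4x^2}{360}+\cdots\Big).
$$
So $\zeta_\Gamma(1)=\ell^2/12$ and $\zeta_\Gamma(2)=\ell^4/720$. The nonzero eigenvalues are $(2\pi n/\ell)^2$, each taken
twice, so these are Euler's sums $\sum n^{-2}=\pi^2/6$ and $\sum n^{-4}=\pi^4/90$.

\begin{remark}
We quoted Euler's product in \eqref{eq:edges}, so this deduction may look circular. In fact the method proves that
identity too, by a version of Herglotz's trick. Fix $x>0$ and put
$$
D(\ell)=\sum_{n\geq1}\frac1{(\pi n/\ell)^2+x}-\frac{\partial}{\partial x}\log S(x;\ell).
$$
Without Euler's product, the argument of Section~\ref{sec:product} gives
$$
\sum_{j\geq0}\frac1{\mu_j+x}-\frac{\Phi'(x)}{\Phi(x)}=\sum_eD(\ell_e).
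$$
For the circle this reads $2D(\ell/2)=D(\ell)$. Both terms of $D(\ell)$ are $O(\ell^2)$ as $\ell\to0$. Hence
$D(\ell)=2^mD(\ell/2^m)\to0$ as $m\to\infty$, so $D=0$, which is \eqref{eq:edges}.
\end{remark}

\end{document}
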